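\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PB}{P_{\rm B}}
\newcommand{\Pwf}{P_{\rm wf}}
\newcommand{\eBP}{\epsilon_{\rm BP}}
\newcommand{\Op}{O_{\prec}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vn}{\mathsf{v}}
\newcommand{\cn}{\mathsf{c}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Waterfall and Error Floor of Spatially-Coupled Regular LDPC Ensembles on Burst-Erasure Channels}
\author{Claude}
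\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aref, Rengaswamy and Schmalen gave a lower bound on the block erasure probability $\PB$ of regular spatially-coupled LDPC ensembles when a burst erases one spatial position. We determine $\PB$ up to a factor that tends to one as the number $M$ of bits per position grows, simultaneously for all burst lengths proportional to $M$. The burst may start anywhere, it may be accompanied by random erasures, and the ensemble may be expurgated to any fixed girth. We first show that below the density-evolution threshold $\PB=\Lambda M^{-\kappa}(1+O(1/M))$, with $\Lambda$ and $\kappa$ given by the stopping sets of least excess. In particular, the known lower bound is asymptotically exact. We then show that over the whole range $\PB$ is the sum of this error floor and an explicit Gaussian waterfall term, with uniformly vanishing relative error. No assumption is made on the critical points of density evolution. Finally, when there is one nondegenerate critical point, we find the $M^{-2/3}$ shift of the threshold and obtain relative error $M^{-1/3+o(1)}$. For uncoupled regular ensembles this gives the refined scaling law of Amraoui, Montanari, Richardson and Urbanke with the error exponent that they conjectured.
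\end{abstract}

\section{Introduction and Motivation}

Spatially-coupled low-density parity-check (SC-LDPC) codes~\cite{FZ} approach the capacity of binary memoryless symmetric channels under belief-propagation (BP) decoding~\cite{KRU11,KRU13}. Coupling also lets the decoder fill in a long run of erased bits from the checks around it. This is useful when a storage node fails or a channel fades.

Aref, Rengaswamy and Schmalen~\cite{ARS} studied this ability at finite length, for the random $(d_v,d_c)$-regular ensemble with coupling width $w$ and $M$ bits per spatial position (SP). Their main theorem concerns a burst that erases one SP. For $wM\ge 2(d_v+1)d_c$, it bounds the average block erasure probability by
\begin{equation}\label{eq:old}
\PB\ \ge\ \binom M2\left(1-\frac{M^2}{(wM/d_c-3)^{d_v}}\right)P_{\mathcal R},
\end{equation}
where $P_{\mathcal R}$ is the probability that two given bits of the SP form a stopping set. They give no matching upper bound. For ensembles of girth six, for longer bursts, and for bursts on top of random erasures, they approximate $\PB$ by expected numbers of small stopping sets and test the approximations by simulation. These approximations fail as the burst length approaches its density-evolution (DE) threshold.

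More is known for uncoupled ensembles of length $N$ on the binary erasure channel (BEC). Amraoui, Montanari, Richardson and Urbanke~\cite{AMRU} proved a Gaussian scaling law near the threshold, with additive error $o(1)$. Its variance was computed in closed form in~\cite{NKS}. They also conjectured a refined law, with a threshold shift of order $N^{-2/3}$ and additive error $O(N^{-1/3})$. Dembo and Montanari~\cite{DM} established the shift for Poisson check degrees. Szczegot~\cite{Sz} extended their result to a class of Markov chains and reduced the additive error to $N^{-1/4+o(1)}$, for channels within $O(N^{-1/2})$ of the threshold. The error floor has been treated separately. Its asymptotics at a fixed channel below the threshold appear in~\cite{AMU} and, for uniform random hypergraphs, in~\cite{Wu}. An upper bound for ensembles of given girth, over a restricted range of erasure probabilities, is in~\cite{Sur}.

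The sum of the waterfall and floor terms is used as a design formula~\cite{AMU}. The results above do not justify it where the two terms are comparable, because their additive errors are much larger than the floor. They also do not cover coupled ensembles. There the decoder halts only when the degree-one checks run out in all SPs at once, whereas the theorem of~\cite{Sz} requires the trajectory to touch one face of the state space at a time, with nonzero curvature. For coupled ensembles on the BEC, the floor was estimated in~\cite{OU11}, and the scaling laws of~\cite{OU15,SBG} are modeling approximations for long chains.

In this paper, we prove that for a burst of $\beta M$ bits
\begin{equation}\label{eq:intro}
\PB=\bigl(1+O(M^{-c})\bigr)\Bigl(\Pwf(\beta)+\Lambda M^{-\kappa}\Bigr),\qquad c>0,
\end{equation}
uniformly in $\beta$ bounded away from zero. Here $\Pwf$ is a Gaussian tail probability whose parameters are closed-form functions of the DE fixed points. The formula holds for every starting point of the burst, with or without random erasures, and for every fixed girth. It covers the floor, the waterfall and the crossover between them. To our knowledge, such a statement is new even for uncoupled ensembles. With one nondegenerate critical point, we include the shift and improve the relative error to $M^{-1/3+o(1)}$. All our results are asymptotic in $M$ at fixed chain length. Unlike~\eqref{eq:old}, their error terms do not have explicit constants.

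Section~\ref{sec:prelim} defines the ensemble and the channels. Section~\ref{sec:floor} treats channels below the threshold, including the setting of~\eqref{eq:old}. Section~\ref{sec:all} presents~\eqref{eq:intro} and its refinement, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $d=d_v$, $k=d_c$, $n=dM$ and $[L]=\{1,\dots,L\}$. The symbols $C,c$ denote positive constants that do not depend on $M$ and may change from line to line. Inequalities between vectors, strict or not, hold in every coordinate. The maximum norm is $|\cdot|$, and $Q$ is the standard Gaussian tail function.

A quantity is \emph{negligible} if it is $O(M^{-K})$ for every $K$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. We write $X=\Op(Y)$ if, for every $\xi>0$, we have $|X|\le M^{\xi}Y$ w.o.p.

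\subsection{The Random Regular SC-LDPC Ensemble}
The ensemble of~\cite{ARS} is that of~\cite{KRU11}, and we follow the formal construction in the latter. Fix $d,k\ge3$, $L\ge1$ and $w\ge2$. We also allow $w=L=1$, which is the uncoupled ensemble. Let $M$ be a multiple of $kw^d$.

Each SP $z\in[L]$ holds $M$ variable nodes (VNs) with $d$ ordered sockets each. Each SP $j\in[L+w-1]$ holds $n/k$ check nodes (CNs) with $k$ sockets each. The \emph{constellation} $\bj=(j_1,\dots,j_d)$ of a VN lists the SPs to which its sockets point. In SP $z$, every element of $\{z,\dots,z+w-1\}^d$ is the constellation of $M/w^d$ VNs, and the VNs are put in uniformly random order. We write $\E_z$ and $\Cov_z$ for the mean and covariance over these constellations. For each $j$ independently, the VN sockets pointing to $j$ are padded with dummies to a total of $n$ and matched uniformly at random to the CN sockets of SP $j$. The dummies are then discarded. We denote this law by $\PP$.

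Fix $\ell\ge2$. A cycle is \emph{short} if its length is less than $2\ell$; two parallel edges form a cycle of length two. Let $X$ be the number of short cycles. Our ensemble is $\PP_\ell=\PP(\,\cdot\mid X=0)$. Thus $\ell=2$ forbids parallel edges, as in~\cite{ARS}, and $\ell=3$ is the expurgated ensemble considered there.

A \emph{stopping set} is a nonempty set of VNs to which no CN is joined by exactly one edge. BP decoding fails if and only if some stopping set is erased~\cite{RU}. For a small constant $\delta_0>0$, let $\cS$ be the event that a stopping set of at most $\delta_0M$ VNs is erased, and $\cL$ the event that a larger one is erased. Then
\[
\PB=\PP_\ell(\cS\cup\cL).
\]

\subsection{Burst-Erasure Channel Models}
A \emph{channel} erases $m_z$ prescribed bits in each SP $z$, and in addition erases every bit independently with probability $p$. Its \emph{profile} is the vector $\epsilon$ with $\epsilon_z=p+(1-p)m_z/M$. Since the VNs are in random order, we may regard the constellations as fixed and the $m_z$ bits as a uniformly random subset of SP $z$, independent of the graph.

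We consider two one-parameter \emph{families}.
\begin{itemize}
\item In a \emph{burst family}, $p\in[0,1)$ and $s\in[0,L)$ are fixed. The burst erases the bits with indices in $(sM,(s+\beta)M]$, where $0\le\beta\le\beta_1=L-s$.
\item In the \emph{BEC family} there is no burst, and $p=\beta\le\beta_1=1$.
\end{itemize}
In both cases the profile is $\epsilon(\beta)+O(1/M)$, where $\epsilon(\beta)$ is piecewise linear and nondecreasing, and its support is an interval. The single position burst channel (SPBC) of~\cite{ARS} has $p=0$, $\beta=1$ and integer $s$. Their random burst channel has $p=0$ and random $s$.

\subsection{Density Evolution}
For $y\in[0,1]^{L+w-1}$ put $\pi_\bj(y)=y_{j_1}\cdots y_{j_d}$ and
\[
U_\epsilon(y)=\frac1d\sum_z\epsilon_z\,\E_z\pi_\bj(y)=\frac1d\sum_z\epsilon_z\Bigl(\frac1w\sum_{j=z}^{z+w-1}y_j\Bigr)^{d},\qquad g(x)=1-(1-x)^{k-1}.
\]
Let $f_\epsilon=\nabla U_\epsilon$. DE iterates the monotone map $G_\epsilon=g\circ f_\epsilon$, with $g$ applied in each coordinate~\cite{KRU11}. We call $\epsilon$ \emph{subcritical} if $0$ is the only fixed point.

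By monotonicity, $\epsilon$ fails to be subcritical exactly when $G_\epsilon(y)\ge y$ for some $y\neq0$. Such a $y$ has $|y|\ge1/(k-1)$, because $|G_\epsilon(y)|\le(k-1)|y|^2$. Hence the subcritical profiles form an open, downward closed subset of $[0,1]^L$. We write $\eBP$ for the smallest non-subcritical $\epsilon$ of the uncoupled ensemble.

\section{Error Analysis below the Threshold}\label{sec:floor}

\subsection{Effects of Expurgation}
We compute under $\PP$ and transfer the results to $\PP_\ell$. An edge is a pair of sockets. A set $H$ of edges is \emph{feasible} if it is present with positive probability, and we also write $H$ for the event that it is present.

\begin{lemma}\label{lem:girth}
For large $M$ the following hold.
\begin{enumerate}
\item[(a)] $\PP(X=0)\ge c$.
\item[(b)] If $H$ is feasible, has bounded size and contains no short cycle, then $\PP(X=0\mid H)=\PP(X=0)+O(1/M)$.
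\item[(c)] Let $\mathcal E$ be an event and $P\in[0,1]$. Suppose that $|\PP(\mathcal E\mid H)-P|\le\eta$ for every feasible $H$ with at most $\log^3M$ edges. Then $|\PP_\ell(\mathcal E)-P|$ is at most $C\eta$ plus a negligible term.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:small}.\end{proof}

A \emph{shape} is a nonempty bipartite graph $F$ without short cycles in which all VNs have degree $d$ and all CNs have degree in $\{2,\dots,k\}$. Shapes exist, because a $d$-regular graph of large girth~\cite{ES} can be subdivided. The \emph{excess} of $F$ is its number of edges minus its number of nodes. If $F$ has $t$ VNs, then
\begin{equation}\label{eq:ex}
\ex(F)=\Bigl(\frac d2-1\Bigr)t+\sum_{\cn}\Bigl(\frac{\deg\cn}2-1\Bigr).
\end{equation}
Let $\kappa\ge1$ be the least excess of a shape. By~\eqref{eq:ex}, finitely many shapes attain it. Define
\begin{equation}\label{eq:Lambda}
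\Lambda(\epsilon)=\sum_{F:\ \ex(F)=\kappa}\frac1{|\mathrm{Aut}\,F|}\sum_{z(\cdot)}\ \prod_{\vn}\frac{d!\,\epsilon_{z(\vn)}}{(wd)^d}\ \prod_{\cn}\frac{d\,(k-1)!}{(k-\deg\cn)!}.
\end{equation}
The outer sum is over isomorphism classes. The inner sum is over assignments of SPs to the nodes of $F$ such that $z(\vn)\in[L]$ and $0\le z(\cn)-z(\vn)<w$ on every edge. All nodes can be placed in one SP, so $\Lambda(\epsilon)>0$ whenever $\epsilon\ne0$.

\begin{lemma}\label{lem:small}
For all sufficiently small $\delta_0$, uniformly over all channels,
\[
\PP_\ell(\cS)=\Lambda(\epsilon)M^{-\kappa}+O(M^{-\kappa-1}).
\]
The probability that $\cS$ occurs while no stopping set of excess $\kappa$ is erased is $O(M^{-\kappa-1})$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:small}.\end{proof}

\subsection{The Error Floor}
\begin{lemma}\label{lem:sub}
Let $\epsilon'>0$ be subcritical. For the channel with $p=0$ and $m_z=\lceil\epsilon'_zM\rceil$, the probability $\PP(\cL)$ is negligible.
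\end{lemma}
\begin{proof}See Appendix~\ref{app:peel}.\end{proof}

\begin{theorem}\label{thm:floor}
Let $\mathcal K$ be a compact set of subcritical profiles. Uniformly over channels with profile $\epsilon\in\mathcal K$,
\[
\PB=\Lambda(\epsilon)M^{-\kappa}+O(M^{-\kappa-1}).
\]
\end{theorem}
\begin{proof}
By openness and compactness, there are $\eta>0$ and finitely many subcritical profiles $\epsilon'$ such that each $\epsilon\in\mathcal K$ satisfies $\min\{1,\epsilon_z+\eta\}\le\epsilon'_z$ for one of them and all $z$. The channel then erases at most $\lceil\epsilon'_zM\rceil$ bits of SP $z$ w.o.p. The event $\cL$ is increasing in the erased set, so Lemmas~\ref{lem:sub} and~\ref{lem:girth}(a) show that $\PP_\ell(\cL)$ is negligible. Now apply Lemma~\ref{lem:small}.
\end{proof}

\begin{corollary}\label{cor:spbc}
On the SPBC with $w\eBP>1$, and for $\ell\in\{2,3,4\}$,
\[
\PB=\frac{(d!)^t}{A}\Bigl(\frac{k-1}{wd}\Bigr)^{dt/2}M^{-(d-2)t/2}\,\bigl(1+O(1/M)\bigr),
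\]
where $(t,A)$ is $(2,\,2\,d!)$ for $\ell=2$, $(d+1,\,(d+1)!)$ for $\ell=3$, and $(2d,\,2(d!)^2)$ for $\ell=4$.
\end{corollary}
\begin{proof}
A fixed point is constant on the $w$ SPs adjacent to the burst, and its value solves $y=g(y^{d-1}/w)$. So the profile is subcritical exactly when $1/w<\eBP$.

A shape has at least $2$ VNs. For $\ell=3$ it has at least $d+1$, since each VN has $d$ distinct VNs at distance two. For $\ell=4$ it has at least $2d$, by the same count started from two VNs that share a CN. By~\eqref{eq:ex}, the excess is least when this bound is attained and all CNs have degree two. The shape is then the subdivision of $d$ parallel edges, of $K_{d+1}$, or of $K_{d,d}$, respectively. Evaluating~\eqref{eq:Lambda} gives the claim.
\end{proof}

\begin{remark}
For $\ell=2$, the expression for $P_{\mathcal R}$ in~\cite{ARS} turns Corollary~\ref{cor:spbc} into $\PB=\binom M2P_{\mathcal R}(1+O(1/M))$. Thus~\eqref{eq:old} is asymptotically exact whenever DE recovers the burst. For general profiles and $\ell=2$,
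\[
\Lambda(\epsilon)=\frac{d!}2\Bigl(\frac{k-1}{wd}\Bigr)^d\sum_{|z-z'|<w}\epsilon_z\epsilon_{z'}\Bigl(1-\frac{|z-z'|}w\Bigr)^d .
\]
Theorem~\ref{thm:floor} therefore proves the approximation of~\cite{ARS} for a burst with random erasures, throughout the subcritical range. Averaging over $s$ proves their approximation for the random burst channel, for every length that DE recovers at all starting points.
\end{remark}

\section{Error Analysis for All Burst Lengths}\label{sec:all}

Fix a family in which $\epsilon(0)$ is subcritical. If $\epsilon(\beta_1)$ is subcritical too, Theorem~\ref{thm:floor} covers the whole family. Otherwise let $\beta^*>0$ be the smallest $\beta$ for which $\epsilon(\beta)$ is not subcritical. Write $\epsilon^*=\epsilon(\beta^*)$, and let $p^*$ be the value of $p$ there. Let $J$ be the interval of CN positions adjacent to the support of $\epsilon^*$. We write $U,f,G$ for the maps of $\epsilon^*$, restricted to $[0,1]^J$. Vectors indexed by $J$ are extended by zero when necessary.

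\subsection{Critical Points and Scaling Parameters}
\begin{lemma}\label{lem:crit}
The nonzero fixed points of $G$ form a finite chain $\one>y^1>\dots>y^r>0$. Put $x^a=f(y^a)$. For each $a\in[r]$ there are positive vectors $u^a,v^a$, unique up to a common factor, such that
\begin{equation}\label{eq:eig}
u^a=\nabla^2U(y^a)\,v^a,\qquad v^a_j=g'(x^a_j)\,u^a_j .
\end{equation}
\end{lemma}
\begin{proof}See Appendix~\ref{app:de}.\end{proof}

We call the $y^a$ the \emph{critical points}. Set
\[
\phi^a(\bj)=v^a\cdot\nabla\pi_\bj(y^a),\qquad
\psi^a_{j,i}(\zeta)=u^a_j\,\frac i\zeta\Bigl[1-\Bigl(1-\frac{x^a_j}\zeta\Bigr)^{i-1}\Bigr],\qquad
\gamma^a_j=u^a_jy^a_j+v^a_jx^a_j,
\]
with $\psi^a_{j,0}=\psi^a_{j,1}=0$. For $x,y\in(0,1]^J$, with $z$ ranging over the support of $\epsilon^*$, define
\begin{align}
S_0^{ab}&=\frac1d\sum_z(1-\epsilon^*_z)\bigl(\epsilon^*_z\Cov_z(\phi^a,\phi^b)+p^*\,\E_z\phi^a\,\E_z\phi^b\bigr),\nonumber\\
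S^{ab}(x,y)&=\frac1k\sum_{j\in J}\sum_{i=2}^k\binom ki x_j^i(1-x_j)^{k-i}\psi^a_{j,i}(x_j)\psi^b_{j,i}(x_j)
+\frac1d\sum_z\epsilon^*_z\,\E_z\frac{\phi^a(\bj)\phi^b(\bj)}{\pi_\bj(y)}-\sum_{j\in J}\frac{\gamma^a_j\gamma^b_j}{x_jy_j},\label{eq:S}\\
\Sigma^{ab}(x,y)&=\frac1d\bigl(S_0^{ab}+S^{ab}(x,y)-S^{ab}(\one,\one)\bigr).\nonumber
\end{align}
Let $\Sigma$ be the symmetric matrix with entries $\Sigma_{ab}=\Sigma^{ab}(x^a,y^a)$ for $a\le b$. Appendix~\ref{app:gauss} shows that it is positive semidefinite, with positive diagonal. With $Z\sim\mathcal N(0,\Sigma)$, put
\begin{equation}\label{eq:wf}
\mu_a(\beta)=\frac1d\sum_{z\in[L]}\bigl(\epsilon_z(\beta)-\epsilon^*_z\bigr)\E_z\phi^a,\qquad
\Pwf(\beta)=\PP\Bigl\{\max_{a\in[r]}\bigl(Z_a+\sqrt M\mu_a(\beta)\bigr)>0\Bigr\}.
\end{equation}
We have $\E_z\phi^a>0$ for every SP in or next to the support of $\epsilon^*$. So $\mu_a$ is nondecreasing and piecewise linear, vanishes at $\beta^*$, and has positive slope on both sides of $\beta^*$.

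If $r=1$, we drop the index and write $(x^*,y^*)$ for the critical point. Then $\Pwf=Q(-\sqrt M\mu/\sigma)$ with $\sigma^2=\Sigma_{11}$. In this case we also define
\[
q=-\frac12\,u\cdot\frac{\partial^2}{\partial\theta^2}G(y^*+\theta v)\Big|_{\theta=0},\qquad
\lambda=\frac{\partial}{\partial\theta}\Sigma^{11}(x^*-\theta u,\,y^*-\theta v)\Big|_{\theta=0}.
\]
We call the family \emph{nondegenerate} if $r=1$ and $q>0$. Then $\lambda>0$ (Appendix~\ref{app:gauss}), and we set
\begin{equation}\label{eq:shift}
\chi=\Omega\Bigl(\frac{\lambda^2}{2q}\Bigr)^{1/3},\qquad
\Pwf^{\rm sh}(\beta)=Q\Bigl(-\frac{\sqrt M\mu(\beta)+\chi M^{-1/6}}{\sigma}\Bigr).
\end{equation}
Here $\Omega=\E\max_{t\in\mathbb R}(B(t)-t^2/2)$ for a two-sided standard Brownian motion $B$, the constant of~\cite{AMRU,DM}.

\subsection{Waterfall and Error Floor}
The next proposition is the core of the paper. In its proof, the state of the decoder satisfies an exact DE equation whose coefficients are close to martingales. This forces the decoder through a small neighborhood of each critical point, whatever its schedule. It gets past $y^a$ essentially when one linear combination of the coefficients is negative.

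\begin{proposition}\label{prop:large}
For every sufficiently small $\delta_0$ there is $c>0$ such that, uniformly over $|\beta-\beta^*|\le M^{-1/2}\log M$ and over feasible $H$ with at most $\log^3M$ edges,
\begin{equation}\label{eq:large}
\PP(\cL\mid H)=\bigl(1+O(M^{-c})\bigr)\Pwf(\beta)+\text{a negligible term}.
\end{equation}
For a nondegenerate family, \eqref{eq:large} also holds with $\Pwf^{\rm sh}$ in place of $\Pwf$, for every $c<1/3$.
\end{proposition}
\begin{proof}See Appendices~\ref{app:peel} and~\ref{app:gauss}.\end{proof}

\begin{theorem}\label{thm:main}
Fix $\ell\ge2$, a family as above, and $\beta_0>0$. There is $c>0$ such that, uniformly in $\beta\in[\beta_0,\beta_1]$,
\[
\PB=\bigl(1+O(M^{-c})\bigr)\Bigl(\Pwf(\beta)+\Lambda(\epsilon(\beta))\,M^{-\kappa}\Bigr).
\]
If the family is nondegenerate, then for every $\xi>0$, uniformly in $\beta\in[\beta_0,\beta_1]$,
\[
\PB=\bigl(1+O(M^{-1/3+\xi})\bigr)\Bigl(\Pwf^{\rm sh}(\beta)+\Lambda(\epsilon(\beta))\,M^{-\kappa}\Bigr).
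\]
\end{theorem}
\begin{proof}
The two statements have the same proof. Both $\PP(\cL\mid H)$ and $\Pwf$ are nondecreasing in $\beta$. At the lower end of the window in Proposition~\ref{prop:large} both are negligible, and at the upper end both are $1-O(M^{-c})$. Hence~\eqref{eq:large} holds for all $\beta$. By Lemma~\ref{lem:girth}(c), it also holds with $\PP_\ell(\cL)$ on the left.

Let $H$ range over the feasible copies of shapes of excess $\kappa$, so that $\sum_H\PP(H)=O(M^{-\kappa})$. Lemmas~\ref{lem:small} and~\ref{lem:girth}(a), together with~\eqref{eq:large}, give
\[
\PP_\ell(\cS\cap\cL)\le O(M^{-\kappa-1})+C\sum_H\PP(H)\,\PP(\cL\mid H)=O\bigl(M^{-\kappa-1}+M^{-\kappa}\Pwf\bigr).
\]
Now use $\PB=\PP_\ell(\cL)+\PP_\ell(\cS)-\PP_\ell(\cS\cap\cL)$, Lemma~\ref{lem:small}, and $\Lambda(\epsilon(\beta))\ge\Lambda(\epsilon(\beta_0))>0$.
\end{proof}

\begin{remark}
The girth enters only through the floor term. The two terms cross when $\beta^*-\beta$ is of order $\sqrt{(\log M)/M}$. For a nondegenerate family, $\PB=\frac12+\Theta(M^{-1/6})$ at $\beta=\beta^*$. So the exponent $c$ in the first statement cannot in general exceed $1/6$.
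\end{remark}

\subsection{Examples}
\begin{example}[Uncoupled ensembles]\label{ex:unc}
Let $w=L=1$ and take the BEC family. A nonzero fixed point satisfies $\epsilon=x/g(x)^{d-1}$. The function $xg'(x)/g(x)=(k-1)/\sum_{i=0}^{k-2}(1-x)^{-i}$ has negative derivative on $(0,1)$. Hence $x/g(x)^{d-1}$ has a unique minimum, with positive second derivative, and the family is nondegenerate. Theorem~\ref{thm:main} gives, at block length $M$,
\[
\PB=\bigl(1+O(M^{-1/3+\xi})\bigr)\left[Q\Bigl(\frac{\sqrt M(\eBP-\chi'M^{-2/3}-\epsilon)}{\alpha}\Bigr)+\Lambda(\epsilon)M^{-\kappa}\right],
\]
where $\alpha=\sigma/\mu'$, $\chi'=\chi/\mu'$, and $\mu'$ is the slope of $\mu$. This is the refined law conjectured in~\cite{AMRU}, for regular ensembles without short cycles. The error is relative rather than additive, but it has an extra factor $M^\xi$.

For $(d,k)=(3,6)$ and $v=1$ we find $\mu'\approx0.6068$, $\sigma^2\approx0.1156$, $\lambda\approx0.2863$ and $2q\approx1.562$. This gives $\alpha\approx0.560$ and $\chi'\approx0.617\,\Omega$, the known parameters of this ensemble~\cite{RU}.
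\end{example}

\begin{example}[The remaining cases of the SPBC]
Let $w\eBP\le1$, $p=0$, and let $s$ be an integer. Then $\beta^*=w\eBP$, and the critical burst lies within one SP. The fixed points and the vector $v$ are constant on $J$, so the family is nondegenerate by Example~\ref{ex:unc}. On the SPBC we obtain $\PB\to1$ if $w\eBP<1$, and $\PB\to1/2$ if $w\eBP=1$. Together with Theorem~\ref{thm:floor}, this settles the leading asymptotics of $\PB$ on the SPBC for all parameters.
\end{example}

\section{Conclusions}\label{sec:concl}
We have shown that the block erasure probability of regular SC-LDPC ensembles under a burst is the sum of a Gaussian waterfall term and a stopping-set floor, with uniformly vanishing relative error. In particular, the bound~\eqref{eq:old} is asymptotically exact below the threshold.

Three questions remain. We do not know whether every burst family is nondegenerate; this matters only for the second statement of Theorem~\ref{thm:main}. We have not removed the factor $M^\xi$ from that statement. Finally, our estimates are not uniform in $L$, so they do not address the long-chain regime of~\cite{OU15}.

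\appendices

\section{Proofs of Lemmas~\ref{lem:girth} and~\ref{lem:small}}\label{app:small}

A feasible set of $i$ edges is present with probability at most $(\mathrm e/n)^i$, because $n(n-1)\cdots(n-i+1)\ge(n/\mathrm e)^i$. For bounded $i$ the probability is $n^{-i}(1+O(1/M))$. Hence a fixed graph $F$ has $O(M^{-\ex(F)})$ copies in expectation.

\begin{proof}[Proof of Lemma~\ref{lem:girth}]
(a) We use the method of moments as in~\cite{Bol}. We have $\E X=O(1)$. In the $t$th factorial moment of $X$, the tuples of node-disjoint cycles contribute $(\E X)^t+O(1/M)$. All other tuples span graphs of positive excess and contribute $O(1/M)$. Therefore $\PP(X=0)=\exp(-\E X)+o(1)$.

(b) Sample a graph from $\PP$ and insert the edges of $H$ one at a time. To insert an edge, match its two sockets to each other and match their former partners to each other. The result has law $\PP(\cdot\mid H)$. With probability $1-O(1/M)$, the balls of radius $2\ell$ around the nodes of $H$ in the original graph are disjoint trees. In that case no deleted edge lies on a short cycle. Moreover, every nontrivial path or cycle of old edges that starts and ends at endpoints of new edges has length at least $2\ell$. A short cycle through a new edge would thus consist of new edges only and lie in $H$, which is excluded. So $X$ is unchanged.

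(c) Degrees are bounded, so each short cycle shares an edge with at most $C$ others. If $X\ge Ct$, there are therefore $t$ edge-disjoint short cycles. By the first paragraph, this has probability at most $C^t/t!$. It follows that $\E3^X=O(1)$.

Let $t_0=\lfloor\log^2M\rfloor$. The Bonferroni inequalities give
\[
\Bigl|1_{X=0}-\sum_{t<t_0}(-1)^t\binom Xt\Bigr|\le\binom X{t_0}\le2^{-t_0}3^X.
\]
For $t<t_0$, the variable $\binom Xt$ is a sum of indicators of sets $H$ with at most $\log^3M$ edges. Hence $|\E[(1_{\mathcal E}-P)\binom Xt]|\le\eta\,\E\binom Xt$, and
\[
\bigl|\E[(1_{\mathcal E}-P)1_{X=0}]\bigr|\le\eta\,\E2^X+2^{-t_0}\,\E3^X .
\]
Divide by $\PP(X=0)$ and use (a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
The $dt$ edges of a stopping set of size $t$ end in at most $dt/2$ CNs. Choose the VNs, then the CNs, then the CN sockets. Under $\PP$, the expected number of such sets is at most
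\[
\binom{LM}t\Bigl(\frac{CM}t\Bigr)^{dt/2}\Bigl(\frac{kdt}2\cdot\frac{\mathrm e}n\Bigr)^{dt}\le\bigl(C(t/M)^{d/2-1}\bigr)^t .
\]
For small $\delta_0$, the sum of this bound over $2\kappa+2\le t\le\delta_0M$ is $O(M^{-\kappa-1})$. The smaller stopping sets have finitely many shapes, and those of excess greater than $\kappa$ also contribute $O(M^{-\kappa-1})$. With Lemma~\ref{lem:girth}(a), this proves the second claim.

Let $N$ be the number of erased stopping sets of excess $\kappa$. Fix a shape $F$ and an assignment $z(\cdot)$, and count the labeled copies. For a VN $\vn$ there are $d!$ ways to order its edges. Each order determines a constellation, which is carried by $M/w^d$ VNs. For a CN $\cn$ there are $(n/k)\,k!/(k-\deg\cn)!$ choices of a node and its sockets. Up to a relative error $O(1/M)$, the chosen nodes are distinct and each edge is present with probability $1/n$. The VNs are all erased with probability $\prod_\vn\epsilon_{z(\vn)}+O(1/M)$. By Lemma~\ref{lem:girth}(a,b), passing to $\PP_\ell$ multiplies the probability of each copy by $1+O(1/M)$. So the mean of $N$ under $\PP_\ell$ is $\Lambda(\epsilon)M^{-\kappa}+O(M^{-\kappa-1})$.

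The union of two distinct stopping sets of excess $\kappa$ is a stopping set that strictly contains one of them. By~\eqref{eq:ex}, its excess is at least $\kappa+1$. Hence $\binom N2$ has mean $O(M^{-\kappa-1})$. The first claim follows from $N-\binom N2\le1_{N\ge1}\le N$.
\end{proof}

\section{Proof of Lemma~\ref{lem:crit}}\label{app:de}

We use two properties of $G$.
\begin{itemize}
\item[(M)] $G_j$ is nondecreasing in $y$, and strictly increasing in $y_i$ for $|i-j|\le1$. Indeed, such $i,j\in J$ are adjacent to a common SP in the support of $\epsilon^*$.
\item[(N)] No $y\in[0,1]^J$ satisfies $G(y)>y$. Otherwise the inequality would persist at some $\beta<\beta^*$, and $\epsilon(\beta)$ would not be subcritical.
\end{itemize}
We prove Lemma~\ref{lem:crit} together with the following estimates.

\begin{lemma}\label{lem:geo}
Let $y\in[0,1]^J$.
\begin{enumerate}
\item[(a)] For each $\delta_1>0$ there is $c_1>0$ such that $|y|\ge\delta_1$ and $y\ge G(y)-c_1$ imply $y\ge c_1$ and $f(y)\ge c_1$.
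\item[(b)] If $y\ge y^a-\eta$, $y\ge G(y)-\eta$, and $y_j\le y^a_j+\eta$ for some $j$, then $|y-y^a|\le C\eta$.
\item[(c)] If $\rho=|y-y^a|$ is small, then $-C\rho\,|y-G(y)|\le u^a\cdot(y-G(y))\le C\rho^2$.
\item[(d)] There is $c'\in(0,1/4]$ such that $y$ is within $C|y-G(y)|^{2c'}$ of a fixed point of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemmas~\ref{lem:crit} and~\ref{lem:geo}]
For $|i-j|\le1$ we have $G_j(y)\ge f_j(y)\ge c\,y_i^{d-1}$. Induction along $J$, starting from a largest coordinate, gives (a). In particular, nonzero fixed points are positive.

Next, $G(\one)\neq\one$. For $w\ge2$, the first coordinate of $f(\one)$ is at most $1/w$. For $w=1$, we have $\epsilon^*<1$ by (N), since $g(y^{d-1})>y$ just below $1$. By (M), the $|J|$th iterate of $\one$ is less than $\one$. So all nonzero fixed points lie in $(0,1)^J$.

For the rest of the proof let $y^a$ denote any nonzero fixed point. To prove (b), replace $y$ by its coordinatewise maximum with $y^a$. This only multiplies $\eta$ by a constant, so we may assume $y\ge y^a$. Now $f_j$ is a polynomial with nonnegative coefficients, and $g$ is concave with $g(x^a_j)<1$. Hence $G_j(y)-y^a_j\ge c\,(y_i-y^a_i)$ for $|i-j|\le1$. The bound at coordinate $j$ therefore passes to its neighbors, and (b) follows by induction.

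The Jacobian $\mathsf A=\operatorname{diag}(g'(x^a_j))\nabla^2U(y^a)$ is nonnegative and irreducible. Let $v$ be its Perron vector. If its Perron eigenvalue were not $1$, then $y^a+tv$ would violate (N) for a small $t$ of suitable sign. So the eigenvalue is $1$, which gives~\eqref{eq:eig}. By symmetry of the Hessian, $u=\nabla^2U(y^a)v$ is the left Perron vector. Thus $I-\mathsf A$ has kernel $\mathbb Rv$ and is a bijection of $u^\perp$.

By the implicit function theorem, the points near $y^a$ with $y-G(y)\in\mathbb Rv$ form an analytic curve $y(t)=y^a+tv+O(t^2)$. On this curve $y-G(y)=h(t)v$ with $h$ analytic. If $y^a$ is not an isolated fixed point, then $h\equiv0$, and the curve consists of non-isolated fixed points along which $\sum_jy_j$ increases. But the non-isolated nonzero fixed points form a compact set, on which this sum would attain a maximum. So there are none, and the number of fixed points is finite.

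Let $y$ be the coordinatewise maximum of two distinct nonzero fixed points. Then $G(y)\ge y$. If $G(y)\neq y$, then by (M) the $|J|$th iterate of $y$ violates (N). So $y$ is a fixed point. By (b) with $\eta=0$, it equals one of the two and is strictly larger than the other. This proves Lemma~\ref{lem:crit}.

The upper bound in (c) follows from $u^{\mathsf T}(I-\mathsf A)=0$. For the lower bound, write $y-G(y)=tv+(I-\mathsf A)\zeta$ with $\zeta\in u^\perp$. Then $|\zeta|\le C|y-G(y)|\le C\rho$. The point $y'=y-\zeta$ satisfies $y'-G(y')=tv+O(\rho|\zeta|)$. By (N), some coordinate of this vector is nonnegative, so $t\ge-C\rho|\zeta|$. Since $u\cdot(y-G(y))=t\,u\cdot v$, this proves (c).

Finally, (d) is the \L ojasiewicz inequality~\cite[Sec.~2.6]{BCR}: on a compact semialgebraic set, some power of the distance to the zero set of a polynomial map is at most a constant times the norm of the map.
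\end{proof}

\section{The Peeling Decoder and Proof of Lemma~\ref{lem:sub}}\label{app:peel}

We work under $\PP(\cdot\mid H)$ in the setting of Proposition~\ref{prop:large}. For Lemma~\ref{lem:sub} we take $H=\emptyset$, $\epsilon^*=\epsilon'$ and $r=0$; parts (a) and (d) of Lemma~\ref{lem:geo} remain valid there. All estimates are uniform in the channel, in $H$, and in time.

We use the peeling form of BP~\cite{LMSS}. The clocks below are a discrete, multi-type version of the time parameter used for random cores in~\cite{JL}. Take $\delta_0<\min_ax^a\cdot y^a$, then $\delta_1$ smaller than $\delta_0/|J|$ and all $y^a_j$, and then $c_1$ from Lemma~\ref{lem:geo}(a).

\subsection{Exposing the Graph}
The edges of $H$ count as exposed from the start. The rest is revealed in four stages.

\emph{Stage 1.} The number of erasures in SP $z$ is $m_z$ plus a sum of $M-m_z$ Bernoulli($p$) variables. Reveal these variables one at a time. Then draw the erased VNs one at a time, without replacement.

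\emph{Stage 2.} Expose the matchings in the SPs outside $J$. Only $O(\sqrt M\log M)$ sockets of erased VNs point there. Call a VN \emph{exceptional} if it is incident with $H$, or if it is erased and joined to a CN outside $J$ that has two or more edges to erased VNs. Each of these sockets hits an already used CN with conditional probability $O(M^{-1/2}\log M)$. So there are $O(\log^3M)$ exceptional VNs w.o.p. BP immediately recovers every other erased VN that has a socket pointing outside $J$. The erased VNs that are neither exceptional nor recovered in this way are \emph{active}.

\emph{Stage 3.} Expose, one at a time, the partners of all remaining VN sockets that do not belong to active VNs, including the dummies. \emph{Mark} the CNs adjacent to exceptional VNs.

From now on the \emph{degree} of a CN is its number of unexposed sockets. In SP $j\in J$, let $N_j$ be the number of unexposed CN sockets and $R_j$ the number of CNs of degree one.

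\emph{Stage 4.} This stage consists of rounds. In each round, choose a CN of degree one, unmarked if possible, and expose the partner of its last socket. The VN found ceases to be active. Then expose the partners of its other $d-1$ sockets.

The first exposure of a round is a \emph{V-step}. If it takes place in SP $j$, it picks uniformly among the $N_j$ sockets of active VNs that point to $j$. Every other exposure in Stages 3 and 4 is a \emph{C-step}, and picks uniformly among the $N_j$ unexposed CN sockets of its SP $j$. Each step lowers $N_j$ by one.

At the start of Stage 3, set the \emph{clocks} to $y_j=1$ and $x_j=N_j/n$. A V-step in SP $j$ multiplies $y_j$ by $1-1/N_j$, and a C-step multiplies $x_j$ by $1-1/N_j$. Thus $N_j=nx_jy_j$ at all times.

The end of Stage 3 and the end of each round are \emph{checkpoints}. At a checkpoint there are $M\,x\cdot y$ active VNs. The run ends at the first checkpoint $T$ at which $|y|\le\delta_1$ or no CN has degree one. We abort the run if a clock falls below $c_1/2$. There are $O(M)$ steps in all.

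\subsection{Density Evolution with Random Coefficients}
For $\bj\in J^d$ and $2\le i\le k$, let
\[
V_\bj=\frac{\#\{\text{active VNs with constellation }\bj\}}{n\,\pi_\bj(y)},\qquad
C_{j,i}=\frac1{n\,x_j^i}\sum_{\cn\text{ in SP }j}\binom{\deg\cn}i .
\]
Let $t$ be the multiplicity of $j$ in $\bj$. A V-step in SP $j$ multiplies the numerator of $V_\bj$ by $1-t/N_j$ in expectation, and its denominator by $(1-1/N_j)^t$. A C-step does the same to $C_{j,i}$, with $t=i$. C-steps do not change $V_\bj$. V-steps do not change $C_{j,i}$, because they only turn a CN of degree one into one of degree zero.

So these variables have increments $O(1/M)$ and drifts $O(1/M^2)$. By Azuma's inequality they stay within $\Op(M^{-1/2})$ of their initial values, which we control by Hoeffding's inequality. It follows that the polynomials
\[
\hat U(\zeta)=\sum_\bj V_\bj\,\pi_\bj(\zeta),\qquad
\hat g_j(\zeta)=\sum_{i=2}^k(-1)^i\,i\,C_{j,i}\,\zeta^{i-1}=\frac1{nx_j}\sum_{\cn:\,\deg\cn\ge2}\deg\cn\,\Bigl[1-\Bigl(1-\frac\zeta{x_j}\Bigr)^{\deg\cn-1}\Bigr]
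\]
have coefficients within $\Op(M^{-1/2})$ of those of $U$ and $g$. Binomial inversion also shows that for $i\ge2$
\begin{equation}\label{eq:deg}
\#\{\text{CNs of degree $i$ in SP $j$}\}=\frac nk\binom ki x_j^i(1-x_j)^{k-i}+\Op(\sqrt M).
\end{equation}

At a checkpoint, $n\,y_j\,\partial_j\hat U(y)$ counts the sockets of active VNs that point to $j$, so it equals $N_j$. Also, $n\,x_j\,\hat g_j(x_j)=N_j-R_j$. We obtain the exact equations
\begin{equation}\label{eq:exact}
x=\nabla\hat U(y),\qquad y_j-\hat g_j(x_j)=\frac{R_j}{nx_j},
\end{equation}
and hence
\begin{equation}\label{eq:approx}
x=f(y)+\Op(M^{-1/2}),\qquad y_j-G_j(y)=\frac{R_j}{nx_j}+\Op(M^{-1/2}).
\end{equation}
In Stage 3, $x_j$ decreases to $f_j(\one)+o(1)$ w.o.p. After that, \eqref{eq:approx} and Lemma~\ref{lem:geo}(a) keep all clocks above $c_1-o(1)$. So w.o.p.\ the run is not aborted.

The run \emph{passes} if $|y|\le\delta_1$ at time $T$. It \emph{stalls} at a checkpoint if $|y|>\delta_1$ and no unmarked CN has degree one. At a stall, all $R_j$ are $O(\log^3M)$. By~\eqref{eq:approx} and Lemma~\ref{lem:geo}(d), $y$ is then within $\Op(M^{-c'})$ of a critical point. We claim that w.o.p.
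\begin{equation}\label{eq:dich}
\cL\ \Longrightarrow\ \text{the run stalls},\qquad\qquad \text{not }\cL\ \Longrightarrow\ \text{the run passes}.
\end{equation}
A run that never stalls uses only unmarked CNs, so each round is a valid BP step in the true graph. It leaves at most $|J|\delta_1M+O(\log^3M)\le\delta_0M$ VNs unrecovered. A run that does not pass ends near some $y^a$ with no CN of degree one. Its active VNs then form an erased stopping set of size $M(x^a\cdot y^a+o(1))>\delta_0M$. This proves~\eqref{eq:dich}.

If $r=0$, then w.o.p.\ there is no stall, and Lemma~\ref{lem:sub} follows.

\subsection{The Decisive Statistic}
Now let $r\ge1$, and define
\[
Y^a=\sum_ju^a_j\,(\hat g_j-g)(x^a_j)+v^a\cdot\nabla(\hat U-U)(y^a).
\]
Expand~\eqref{eq:exact} to first order in $\hat U-U$ and $\hat g_j-g$, and use $v^a_j=g'(x^a_j)u^a_j$. At every checkpoint, with $\rho=|y-y^a|$, this gives
\begin{equation}\label{eq:key}
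\sum_j\frac{u^a_jR_j}{nx_j}=u^a\cdot(y-G(y))-Y^a+\Op(M^{-1/2}\rho+M^{-1}).
\end{equation}
The next lemma shows that the variance accumulated by $Y^a$ depends only on the current clocks, and not on the path that led to them. Angle brackets denote predictable covariation.

\begin{lemma}\label{lem:var}
There is a martingale $W=(W^a)_{a\in[r]}$, starting at $0$ and with increments $O(M^{-1/2})$, such that throughout Stages 3 and 4
\[
\sqrt M\,Y^a=\sqrt M\mu_a+W^a+\Op(M^{-1/2}),\qquad \langle W^a,W^b\rangle=\Sigma^{ab}(x,y)+\Op(M^{-1/2}).
\]
Moreover, w.o.p.\ each C-step in SP $j$ with $x_j$ close to $x^a_j$ adds at least $c/M$ to $\langle W^a,W^a\rangle$.
\end{lemma}
\begin{proof}
Give an active VN with constellation $\bj$ the weight $\omega^a=\phi^a(\bj)/\pi_\bj(y)$. Give a CN of degree $i$ in SP $j$ the weight $\omega^a=\psi^a_{j,i}(x_j)$. Then $nY^a$ is the total weight minus a constant. We construct a martingale with bounded increments that approximates $nY^a-n\mu_a$, and multiply it by $\sqrt M/n$ at the end.

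\emph{Stages 1 and 2.} At the start of Stage 3,
\[
nY^a=\sum_{\text{erased VNs}}\phi^a(\bj)-M\sum_z\epsilon^*_z\,\E_z\phi^a+O(\log^3M),
\]
because $\phi^a$ vanishes on constellations that leave $J$. The first two terms have mean $n\mu_a+O(1)$. We take their Doob martingale along Stage 1.

The Bernoulli variables of SP $z$ contribute $Mp(1-\epsilon_z)\E_z\phi^a\E_z\phi^b$ to the covariation. Suppose that they result in $m<M$ erasures; if $m=M$, nothing random remains. The increment at the $i$th draw is $\frac{M-m}{M-i}$ times the deviation of the drawn value from the mean of the values still available. By Hoeffding's inequality, those values have covariance $\Cov_z(\phi^a,\phi^b)+\Op((M-i+1)^{-1/2})$. Also $\sum_{i\le m}(\frac{M-m}{M-i})^2=m(M-m)/M+O(1)$. The total covariation is therefore $nS_0^{ab}+\Op(\sqrt M)$.

\emph{Stages 3 and 4.} A step in SP $j$ picks a socket $e$ uniformly among $N_j$ sockets. Before the clock is updated, the weight of the node that owns $e$ drops by an amount $\Delta^a_e$. For a V-step this is the whole weight of the VN. For a C-step at a CN of degree $i$ it is $\psi^a_{j,i}(x_j)-\psi^a_{j,i-1}(x_j)$.

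The clock update then raises the weight of each node $o$ by $N_j^{-1}\sum_{e'\in o}\Delta^a_{e'}+O(M^{-2})$, where $e'$ runs over those of the $N_j$ sockets that belong to $o$. For the node that was hit, the error is $O(1/M)$. For VNs this follows from the form of the weight. For CNs it follows from the identity
\[
-\zeta\,\frac{\partial}{\partial\zeta}\psi^a_{j,i}(\zeta)=i\bigl(\psi^a_{j,i}(\zeta)-\psi^a_{j,i-1}(\zeta)\bigr).
\]
Let a bar denote the average over $e$. The increment of $nY^a$ is $\overline{\Delta^a}-\Delta^a_e+O(1/M)$. We take $\overline{\Delta^a}-\Delta^a_e$ as the martingale increment, so the accumulated error is $O(1)$. The conditional covariance of the step is $\overline{\Delta^a\Delta^b}-\overline{\Delta^a}\,\overline{\Delta^b}$. We sum these two terms separately.

First, the expected increment of $\sum_o\omega^a_o\omega^b_o$ is, up to $O(1/M)$, the average over $e$ of
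\[
(\omega^a-\Delta^a_e)(\omega^b-\Delta^b_e)-\omega^a\omega^b+\Delta^a_e\omega^b+\Delta^b_e\omega^a=\Delta^a_e\Delta^b_e,
\]
where $\omega$ is the weight of the owner of $e$. By Azuma's inequality, the sum of $\overline{\Delta^a\Delta^b}$ over the steps equals the change in $\sum_o\omega^a_o\omega^b_o$, up to $\Op(\sqrt M)$. By~\eqref{eq:deg} and the estimate for $V_\bj$, the latter quantity is $n$ times the first two terms of~\eqref{eq:S}, up to $\Op(\sqrt M)$.

Second, for a C-step and a V-step respectively,
\[
\frac1n\sum_e\Delta^a_e=u^a_j\,\frac{\partial}{\partial\zeta}\bigl(\zeta\hat g_j(\zeta)\bigr)\Big|_{\zeta=x^a_j},\qquad
\frac1n\sum_e\Delta^a_e=v^a\cdot\nabla\bigl(\zeta_j\,\partial_j\hat U(\zeta)\bigr)\Big|_{\zeta=y^a}.
\]
By~\eqref{eq:eig}, \emph{both} equal $\gamma^a_j+\Op(M^{-1/2})$. So for either kind of step, $\overline{\Delta^a}\,\overline{\Delta^b}=n^2\gamma^a_j\gamma^b_j/N_j^2+\Op(M^{-1/2})$. Up to $\Op(M^{-1/2})$, this is the increment of $n^2\gamma^a_j\gamma^b_j/N_j=n\gamma^a_j\gamma^b_j/(x_jy_j)$.

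The covariation of Stages 3 and 4 is therefore $n(S^{ab}(x,y)-S^{ab}(\one,\one))+\Op(\sqrt M)$. Adding Stage 1 and rescaling proves both formulas.

For the last claim, at $x_j=x^a_j$ the drop $\Delta^a_e$ is $2u^a_j/x^a_j$ at CNs of degree two and $u^a_j/x^a_j$ at CNs of degree three. By~\eqref{eq:deg}, both kinds hold a positive fraction of the sockets.
\end{proof}

\section{Proof of Proposition~\ref{prop:large}}\label{app:gauss}

We use the Burkholder--Davis--Gundy inequalities and the Dambis--Dubins--Schwarz theorem~\cite{RY}. The following embedding is of the usual Skorokhod type.

\begin{lemma}\label{lem:emb}
Let $W$ be a vector martingale with $O(M)$ steps, each decided by a finitely valued random choice, and with increments $O(M^{-1/2})$. Then $W$ extends to a continuous martingale in real time whose quadratic variation $[W]$ satisfies, for all integers $t<t'$,
\[
[W]_{t'}-[W]_t=\langle W\rangle_{t'}-\langle W\rangle_t+\Op(\sqrt{t'-t}/M).
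\]
\end{lemma}
\begin{proof}
Generate the $t$th choice from the earlier choices and the increment of a Brownian motion over $[t-1,t]$. Take conditional expectations of the final value of $W$ in the Brownian filtration. This martingale is continuous and moves by $O(M^{-1/2})$ within each step. So $[W]_t-[W]_{t-1}$ has $L^i$ norm $O(1/M)$ for every fixed $i$. Its conditional mean is $\langle W\rangle_t-\langle W\rangle_{t-1}$. Burkholder's inequality bounds the $L^i$ norm of the error over $[t,t']$ by $O(\sqrt{t'-t}/M)$. Apply Markov's inequality with $i$ large, and a union bound over $t,t'$.
\end{proof}

\subsection{The General Case}
Let $\tau_a$ be the first checkpoint at which $y_j\le y^a_j$ for some $j$, or $T$ if there is none. In the first case, \eqref{eq:approx} and Lemma~\ref{lem:geo}(b) give $|y-y^a|=\Op(M^{-1/2})$ at time $\tau_a$. A passing run is in this case for every $a$. Since $R_j\ge0$, equation~\eqref{eq:key} and Lemmas~\ref{lem:geo}(c) and~\ref{lem:var} yield
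\begin{equation}\label{eq:pass}
\text{the run passes}\ \Longrightarrow\ W^a_{\tau_a}+\sqrt M\mu_a\le\Op(M^{-1/2})\quad\text{for all }a.
\end{equation}

Suppose that the run stalls at time $t$ near $y^a$. There $\rho=\Op(M^{-c'})$ and $|y-G(y)|=\Op(M^{-1/2})$. So \eqref{eq:key} and Lemma~\ref{lem:geo}(c) give $\sqrt MY^a\ge-\Op(M^{-c'})$ at time $t$. At time $\tau_a$ we also have $|y-y^a|=\Op(M^{-c'})$: this follows from the monotonicity of $y$ if $t\le\tau_a$, and from the previous paragraph otherwise. Each step lowers $n\,x\cdot y$ by one, so $|t-\tau_a|=\Op(M^{1-c'})$. Azuma's inequality, applied to all pairs of times, gives
\begin{equation}\label{eq:stall}
\text{the run stalls near }y^a\ \Longrightarrow\ W^a_{\tau_a}+\sqrt M\mu_a\ge-\Op(M^{-c'/2}).
\end{equation}

Let $\tilde W$ be the martingale whose $a$th coordinate is $W^a$ stopped at $\tau_a$. Let $\Sigma^{[i]}$ be the matrix with entries $\Sigma^{ab}(x^{m},y^{m})$, where $m=\min\{a,b,i\}$. Thus $\Sigma^{[r]}=\Sigma$. By Lemma~\ref{lem:var}, on a passing run $\langle\tilde W\rangle_{\tau_i}=\Sigma^{[i]}+\Op(M^{-1/2})$ for every $i$. On a run that ends near $y^i$, we have $\langle\tilde W\rangle_T=\Sigma^{[i]}+\Op(M^{-c'})$.

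At $\beta=\beta^*-M^{-1/2}\log M$ we have $\sqrt M\mu_a\le-c\log M$. There \eqref{eq:stall} and Azuma's inequality show that the run passes w.o.p. The covariation increases in the semidefinite order, and the matrices $\Sigma^{[i]}$ do not depend on $M$ or $\beta$. Hence $0\preceq\Sigma^{[i]}\preceq\Sigma$ for all $i$. On such a run, $x_j$ falls from near $1$ to near $x^a_j<1$ through C-steps before time $\tau_a$. The last claim of Lemma~\ref{lem:var} then gives $\Sigma_{aa}>0$.

Return to an arbitrary $\beta$ in the window. Embed $\tilde W$ by Lemma~\ref{lem:emb}, and let $\eta=M^{-c'/2}$. Stop it if $\Sigma+\eta I-[\tilde W]$ ceases to be positive definite. By the last two paragraphs, w.o.p.\ this does not happen. To the final value add a conditionally independent centered Gaussian vector with covariance $\Sigma+\eta I-[\tilde W]$. The sum has exactly the law $\mathcal N(0,\Sigma+\eta I)$, because $\exp(\mathrm i\,\zeta\cdot\tilde W+\frac12\zeta^{\mathsf T}[\tilde W]\zeta)$ is a bounded martingale for each $\zeta$. So it can be coupled with $Z\sim\mathcal N(0,\Sigma)$ to within $\Op(\sqrt\eta)$.

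For each $a$ that occurs in~\eqref{eq:pass} or~\eqref{eq:stall}, the added coordinate has conditional variance $O(\eta)$. For these $a$ we thus have $W^a_{\tau_a}=Z_a+\Op(\sqrt\eta)$. Put $\eta'=M^{-c'/5}$ and $Z^*=\max_a(Z_a+\sqrt M\mu_a)$. By~\eqref{eq:dich}, w.o.p.\ $\cL$ implies $Z^*\ge-\eta'$, and its complement implies $Z^*\le\eta'$.

Finally, $\sqrt M\mu_a=O(\log M)$ in the window. The Gaussian density at $t$ is at most $C(1+|t|)Q(t)$. Therefore
\[
\PP(|Z^*|\le\eta')\le\sum_a\PP\bigl(|Z_a+\sqrt M\mu_a|\le\eta'\bigr)\le C\eta'\log M\,\sum_a\PP\bigl(Z_a+\sqrt M\mu_a>0\bigr)\le C\eta'\log M\cdot\Pwf .
\]
This proves~\eqref{eq:large}.

\subsection{The Nondegenerate Case}
As in~\cite{AMRU,DM,Sz}, the shift comes from a Brownian motion with parabolic drift near the critical point. We use the Brownian approximation only over about $M^{2/3}$ steps. For the earlier steps we use the following result of Fan, Grama and Liu~\cite[Thms.~2.1, 2.2]{FGL}. There are absolute constants $c,C>0$ with this property. If a martingale starts at $0$, has increments bounded by $\eta_1\le c$, and has final predictable variation within $\eta_2^2\le c$ of $1$ almost surely, then its final value $\Theta$ satisfies
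\begin{equation}\label{eq:fgl}
\Bigl|\log\frac{\PP(\Theta>t)}{Q(t)}\Bigr|\le C\bigl(t^3\eta_1+t^2\eta_2^2+(1+t)(\eta_1|\log\eta_1|+\eta_2)\bigr),\qquad0\le t\le c/\eta_1 .
\end{equation}

\emph{Local expansion.} Let $\theta=u\cdot(y^*-y)/(u\cdot v)$, which is nondecreasing along the run. Consider a checkpoint at which $\rho=|y-y^*|$ is less than a small constant. We have $y-G(y)\ge-\Op(M^{-1/2})$ by~\eqref{eq:approx}, and $u\cdot(y-G(y))\le C\rho^2$. Since $u>0$, it follows that $|y-G(y)|\le C\rho^2+\Op(M^{-1/2})$. The vector $y-y^*+\theta v$ lies in $u^\perp$, where $I-\mathsf A$ is invertible. Hence
\[
(x,y)=(x^*,y^*)-\theta\,(u,v)+O(\theta^2)+\Op(M^{-1/2}),
\]
and consequently
\begin{align}
\langle W\rangle&=\sigma^2+\lambda\theta+O(\theta^2)+\Op(M^{-1/2}),\label{eq:loc1}\\
u\cdot(y-G(y))&=q\theta^2+O(|\theta|^3)+\Op(|\theta|M^{-1/2}+M^{-1}).\label{eq:loc2}
\end{align}
Every run comes within $o(1)$ of $y^*$ w.o.p., and $y$ is monotone. So these expansions apply at all checkpoints with $|\theta|$ less than a small constant. On a passing run, raising $\theta$ from $0$ to a small constant $\theta_0$ takes at least $c\theta_0M$ C-steps. The last claim of Lemma~\ref{lem:var} and~\eqref{eq:loc1} then give $\lambda>0$.

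\emph{Reduction to a maximum.} After the run has ended or been aborted, prolong $W$ by independent fair steps $\pm M^{-1/2}$ until $\langle W\rangle$ exceeds $\sigma^2+1$. Define
\[
\vartheta_t=\frac{\langle W\rangle_t-\sigma^2}\lambda,\qquad D_t=\sqrt M\mu+W_t-\sqrt M\,q\,\vartheta_t^2 .
\]
By \eqref{eq:key}, \eqref{eq:loc1}, \eqref{eq:loc2} and Lemma~\ref{lem:var}, at checkpoints near $y^*$
\begin{equation}\label{eq:D}
\sqrt M\sum_j\frac{u_jR_j}{nx_j}=-D_t+\Op\bigl(\sqrt M|\vartheta_t|^3+|\vartheta_t|+M^{-1/2}\bigr).
\end{equation}
For small $\vartheta_0\ge M^{-1/2}$, the range $|\vartheta_t|\le\vartheta_0$ contains $\Op(M\vartheta_0)$ steps. This follows from the expansion of $x\cdot y$ for the real steps, and is clear for the added ones.

Fix a small $\xi>0$, and let $h=M^{-1/3+\xi}$ and $\Xi=\max\{D_t:|\vartheta_t|\le h\}$. In this range the error in~\eqref{eq:D} is $\Op(h)$. If the run passes, then $R_j\ge0$ gives $\Xi\le\Op(h)$.

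Suppose that the run stalls at time $t$. Then the left side of~\eqref{eq:D} is $\Op(M^{-1/2})$, and $\vartheta_t=\Op(M^{-c'})$. If $|\vartheta_t|\le h$, we get $\Xi\ge-\Op(h)$. Otherwise let $t'$ be the first time with $\vartheta_{t'}\ge0$. By Azuma's inequality, $W_{t'}-W_t=\Op(|\vartheta_t|^{1/2})$, so
\[
D_{t'}\ge\sqrt M\,q\,\vartheta_t^2-\Op\bigl(|\vartheta_t|^{1/2}+\sqrt M|\vartheta_t|^3\bigr).
\]
This is positive w.o.p., because $\sqrt M|\vartheta_t|^{3/2}\ge M^{3\xi/2}$. By~\eqref{eq:dich}, $\PP(\cL\mid H)$ therefore lies between $\PP(\Xi>M^\xi h)$ and $\PP(\Xi\ge-M^\xi h)$, up to negligible terms.

\emph{The law of the maximum.} Let $t_0$ be the first time with $\vartheta_t\ge-h$. Then $\langle W\rangle_{t_0}=\sigma_h^2+O(1/M)$ surely, where $\sigma_h^2=\sigma^2-\lambda h$. Apply~\eqref{eq:fgl} to $\pm W_{t_0}/\sigma_h$ with $\eta_1,\eta_2=O(M^{-1/2})$. For $t=O(\log M)$ this gives
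\begin{equation}\label{eq:cramer}
\PP(W_{t_0}>t)=\bigl(1+O(M^{-1/2}\log^3M)\bigr)\,Q(t/\sigma_h).
\end{equation}

Embed $W$ by Lemma~\ref{lem:emb}. By the Dambis--Dubins--Schwarz theorem, $W_t-W_{t_0}=B([W]_t-[W]_{t_0})$ for $t\ge t_0$, where $B$ is a Brownian motion independent of the history up to $t_0$. Over the $\Op(Mh)$ steps of the range, the increments of $[W]$ and $\langle W\rangle$ differ by $\Op(\sqrt{h/M})$. By the modulus of continuity of $B$, exchanging the two costs $\Op((h/M)^{1/4})=\Op(h)$. Hence
\[
\Xi=\sqrt M\mu+W_{t_0}+\Xi'+\Op(h),\qquad
\Xi'=\max_{|\vartheta|\le h}\bigl[B(\lambda(h+\vartheta))-\sqrt M\,q\,\vartheta^2\bigr],
\]
where $\Xi'$ is independent of $W_{t_0}$.

We have $\Xi'=\Op(\sqrt h)$ and $\E\Xi'^2=O(h)$. To find its mean, subtract the centered variable $B(\lambda h)$ and rescale $\vartheta$ by $(\sqrt\lambda/(2q\sqrt M))^{2/3}$. What remains is $(\lambda^2/2q)^{1/3}M^{-1/6}$ times the maximum of a two-sided Brownian motion minus $t^2/2$, over $|t|\le cM^\xi$. The truncation has a negligible effect on the mean. So $\E\Xi'=\chi M^{-1/6}$ up to a negligible term.

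Now condition on $\Xi'$ and apply~\eqref{eq:cramer}. For $t=O(\log M)$ and $|\zeta|\le1/\log M$, Taylor's formula gives
\[
Q(t+\zeta)=Q(t)+\zeta Q'(t)+O(\zeta^2\log^2M)\,Q(t),\qquad |Q'(t)|\le C\log M\cdot Q(t).
\]
Expand around $\Xi'=\E\Xi'$. The linear term has mean zero, and the quadratic term has relative size $O(h\log^2M)$. Replacing $\sigma_h$ by $\sigma$, and moving the level by $O(M^\xi h)$, cost a relative error $O(M^\xi h\log^2M)$. Thus $\PP(\cL\mid H)=(1+O(M^{-1/3+3\xi}))\Pwf^{\rm sh}(\beta)$ up to a negligible term. Since $\xi$ is arbitrary, the proposition follows.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{FZ} A.~Jim\'enez Felstr\"om and K.~Zigangirov, ``Time-varying periodic convolutional codes with low-density parity-check matrix,'' \emph{IEEE Trans. Inform. Theory}, vol.~45, 1999.

\bibitem{KRU11} S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Threshold saturation via spatial coupling: Why convolutional LDPC ensembles perform so well over the BEC,'' \emph{IEEE Trans. Inform. Theory}, vol.~57, 2011.

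\bibitem{KRU13} S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Spatially coupled ensembles universally achieve capacity under belief propagation,'' \emph{IEEE Trans. Inform. Theory}, vol.~59, 2013.

\bibitem{ARS} V.~Aref, N.~Rengaswamy, and L.~Schmalen, ``Finite-length analysis of spatially-coupled regular LDPC ensembles on burst-erasure channels,'' arXiv:1611.08267, 2016.

\bibitem{AMRU} A.~Amraoui, A.~Montanari, T.~Richardson, and R.~Urbanke, ``Finite-length scaling for iteratively decoded LDPC ensembles,'' \emph{IEEE Trans. Inform. Theory}, vol.~55, 2009; arXiv:cs/0406050.

\bibitem{NKS} T.~Nozaki, K.~Kasai, and K.~Sakaniwa, ``Analytical solution of covariance evolution for irregular LDPC codes,'' arXiv:1011.1701, 2010.

\bibitem{DM} A.~Dembo and A.~Montanari, ``Finite size scaling for the core of large random hypergraphs,'' \emph{Ann. Appl. Probab.}, vol.~18, 2008.

\bibitem{Sz} K.~Szczegot, ``Sharp approximation for density dependent Markov chains,'' arXiv:0908.2088, 2009.

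\bibitem{AMU} A.~Amraoui, A.~Montanari, and R.~Urbanke, ``How to find good finite-length codes: From art towards science,'' arXiv:cs/0607064, 2006.

\bibitem{Wu} M.~Wu, ``Random-sign IBLTs: Calibration-free self-sizing after decoding failure,'' arXiv:2610.41211, 2026.

\bibitem{Sur} A.~T. Suresh, A.~Subramanian, A.~Thangaraj, M.~Bloch, and S.~McLaughlin, ``Strong secrecy for erasure wiretap channels,'' arXiv:1004.5540, 2010.

\bibitem{OU11} P.~Olmos and R.~Urbanke, ``Scaling behavior of convolutional LDPC ensembles over the BEC,'' arXiv:1107.2229, 2011.

\bibitem{OU15} P.~Olmos and R.~Urbanke, ``A scaling law to predict the finite-length performance of spatially-coupled LDPC codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~61, 2015.

\bibitem{SBG} R.~Sokolovskii, F.~Br\"annstr\"om, and A.~Graell i Amat, ``A refined scaling law for spatially coupled LDPC codes over the binary erasure channel,'' arXiv:1904.10410, 2019.

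\bibitem{RU} T.~Richardson and R.~Urbanke, \emph{Modern Coding Theory}. Cambridge University Press, 2008.

\bibitem{ES} P.~Erd\H{o}s and H.~Sachs, ``Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl,'' \emph{Wiss. Z. Univ. Halle}, vol.~12, 1963.

\bibitem{Bol} B.~Bollob\'as, ``A probabilistic proof of an asymptotic formula for the number of labelled regular graphs,'' \emph{European J. Combin.}, vol.~1, 1980.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{LMSS} M.~Luby, M.~Mitzenmacher, A.~Shokrollahi, and D.~Spielman, ``Efficient erasure correcting codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~47, 2001.

\bibitem{JL} S.~Janson and M.~Luczak, ``Asymptotic normality of the $k$-core in random graphs,'' \emph{Ann. Appl. Probab.}, vol.~18, 2008.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd~ed. Springer, 1999.

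\bibitem{FGL} X.~Fan, I.~Grama, and Q.~Liu, ``Cram\'er large deviation expansions for martingales under Bernstein's condition,'' \emph{Stochastic Process. Appl.}, vol.~123, 2013.

\end{thebibliography}
\end{document}
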